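# Grazing Collisions of Shock Waves in AdS: a Logarithmic Law for the Critical Impact Parameter and the Entropy Jump

Claude

*Autonomous unpublished manuscript*

## Abstract

Trapped surfaces formed by colliding shock waves in AdS are used to estimate the entropy produced in heavy ion collisions. Numerical work has found that they disappear at a critical impact parameter $b_c$, which has been thought to grow as a power of the energy. We determine the high energy behavior analytically and prove that it is not a pure power. In AdS$_5$ we obtain $b_c\propto E^{1/3}(\ln E)^{-1/4}$, with an explicit coefficient. The last surface to survive is unique and carries an entropy proportional to $N_c^2(\ln E)^{3/2}$. We also find the entropy of the outermost surface over the whole range $0\le b\le b_c$, and show that it ends in a square root singularity. The proofs hold in AdS$_D$ for every $D\ge4$ and assume nothing about the symmetry or topology of the surface.

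## 1 Introduction

In the AdS/CFT description of a heavy ion collision, the birth of the plasma is dual to the formation of a black hole. The evolution after the collision is hard to follow, but a marginally trapped surface can be sought on the incoming shock fronts, where the metric is known. Gubser, Pufu and Yarom [1] found this surface for central collisions of point sources and obtained an entropy growing as $E^{2/3}$.

Lin and Shuryak [2] solved the non-central problem numerically. As in flat space [3,4], the surface disappears abruptly at a critical impact parameter, which they fitted by $b_c\propto E^{0.37}$. An earlier estimate [5] had given $E^{1/6}$. Gubser, Pufu and Yarom [6] then developed an expansion valid for $b\ll b_c$. From its breakdown they argued that $b_c\sim E^{1/3}$, and they expected the entropy to have infinite slope at $b_c$. Dueñas-Vidal and Vázquez-Mozo [7] fitted numerical results in $4\le D\le8$ by $b_c\sim E^{1/(D-2)}$, and the power $1/3$ was subsequently regarded as confirmed [8]. None of these works controls the critical region analytically.

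In this work we solve the problem in that region. For two sources of energy $E$ and size $z_0$ in AdS$_5$, the critical impact parameter and the entropy at which the surface disappears are

$$
b_c\simeq z_0\,\zeta\left(\frac{3}{e\ln\zeta}\right)^{1/4},\qquad
S_c\simeq\frac{8}{\sqrt3}N_c^2(\ln\zeta)^{3/2},\qquad
\zeta=\left(\frac{2G_5Ez_0}{L^3}\right)^{1/3}. \tag{1}
$$

Here $\simeq$ means that the ratio tends to 1 as $\zeta\to\infty$.

The logarithm has a simple origin. Near $b_c$ the trapped region is a tube of length about $2\ln\zeta$ joining the sources. Its wall screens each source from the other. The screening per unit length is small, but it accumulates along the tube. A wide tube has too weak a field on its wall and a narrow one screens too much, and the best compromise gives (1).

Our starting shape is the leading order surface of [6], and we use the electrostatic analogy and the boundary integral idea of [2]. Comparing domains at a point of contact is a classical method for Bernoulli's free boundary problem [9], where inner and outer branches of solutions are also familiar [10]. Two branches were found for wall-on-wall collisions in [8]. Beyond this we use only the maximum principle, the Hopf lemma, Schauder theory [11] and the implicit function theorem.

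## 2 Colliding Shock Waves and the Trapped Surface

Put $n=D-2\ge2$. The shocks meet on a hyperbolic space $H_n$, in which we measure lengths in units of the AdS radius $L$. The sources have energies $E_i$, depths $z_i$ and transverse separation $b$. They sit at points $p_1,p_2\in H_n$ a distance $2a$ apart, where

$$
\beta\equiv\sinh a=\sqrt{\frac{b^2+(z_1-z_2)^2}{4z_1z_2}} .
$$

The marginally trapped surface consists of two sheets, one on each incoming front, lying over a common domain $\Omega\subset H_n$. With $\mathcal L=\square-n$, their profiles obey [1,2,6,7]

$$
\mathcal L\Psi_i=-m_i\delta_{p_i}\ \text{ in }\Omega,\qquad
\Psi_i|_{\partial\Omega}=0,\qquad
\nabla\Psi_1\cdot\nabla\Psi_2|_{\partial\Omega}=4, \tag{2}
$$

where $m_i=16\pi G_NE_iz_i/L^n$. By a *trapped surface* we always mean a solution of (2) with $\Omega$ bounded, connected, of class $C^2$ and containing both sources. Its entropy is $S=L^n|\Omega|/2G_N$.

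Let $\omega_k$ be the area of the unit sphere $S^k$, and define

$$
\zeta^n=\frac{\sqrt{m_1m_2}}{2\omega_{n-1}},\qquad
\gamma_n=\frac{(n+1)\,2^n\omega_{n-2}}{n\,\omega_{n-1}},\qquad
I_n(\beta)=\int_{S^{n-1}}\sqrt{\frac{1+\beta^2}{1+\beta^2\cos^2\theta}}\;d\Omega .
$$

In AdS$_5$ we have $\gamma_3=16/3$.

**Theorem.** *For each sufficiently large $\zeta$ there is a number $\beta_c$ with the following properties, where $o(1)$ refers to $\zeta\to\infty$.*

*(a) A trapped surface exists if and only if $\beta\le\beta_c$, and*

$$
\beta_c=(1+o(1))\,\zeta\,(e\gamma_n\ln\zeta)^{-1/(n+1)} . \tag{3}
$$

*(b) For $\beta\le\beta_c$, one of the domains contains all the others. Uniformly in $0\le\beta\le\beta_c$, its entropy is*

$$
S=(1+o(1))\frac{L^n}{2G_N}\frac{I_n(\beta)}{n-1}\left(\frac{\zeta}{\sqrt{1+\beta^2}}\right)^{n-1}e^{-\frac{n-1}{n+1}\xi}, \tag{4}
$$

*where $\xi\in[0,1]$ solves $\xi e^{1-\xi}=(\beta/\beta_c)^{n+1}$.*

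*(c) At $\beta=\beta_c$ the trapped surface is unique, and*

$$
S_c=(1+o(1))\frac{L^n}{G_N}\frac{\omega_{n-2}}{n-1}\,\gamma_n^{\frac{n-1}{n+1}}(\ln\zeta)^{\frac{2n}{n+1}} . \tag{5}
$$

*Just below $\beta_c$ there is also an inner surface. The outer and inner entropies satisfy*

$$
\frac{S_\pm}{S_c}=1\pm B\sqrt{1-\frac{\beta}{\beta_c}}+O\Big(1-\frac\beta{\beta_c}\Big),\qquad B=(n-1)\sqrt{\frac2{n+1}}+o(1). \tag{6}
$$

Eq. (1) is the case $n=3$, with $\beta=b/2z_0$ and $L^3/G_5=2N_c^2/\pi$.

It is useful to remove the energy from (2). Let $G_\Omega$ be the Dirichlet Green's function of $-\mathcal L$, let $\nu$ be the outer normal, and put

$$
P_i=-\partial_\nu G_\Omega(p_i,\cdot),\qquad F=-\frac1{2n}\ln\big(\omega_{n-1}^2P_1P_2\big)\quad\text{on }\partial\Omega .
$$

Since $\Psi_i=m_iG_\Omega(p_i,\cdot)$, the problem is to find $\Omega$ with

$$
F\equiv\ln\zeta . \tag{7}
$$

The function $F$ obeys a **comparison rule**: *if $\Omega'\subset\Omega$ and the boundaries touch at $x$, then $F_{\Omega'}(x)\ge F_\Omega(x)$, with equality only if $\Omega'=\Omega$.* Indeed, $G_\Omega(p_i,\cdot)-G_{\Omega'}(p_i,\cdot)$ is a nonnegative solution in $\Omega'$ that vanishes at $x$. By the Hopf lemma, either its normal derivative at $x$ is negative or it vanishes identically. In the second case $\partial\Omega'\subset\partial\Omega$, so the domains coincide.

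## 3 Calculation of the Field in a Large Cavity

### 3.1 Spheroids

We use cylindrical coordinates about the geodesic through the sources,

$$
ds^2=d\rho^2+\cosh^2\!\rho\,d\eta^2+\sinh^2\!\rho\,d\Omega_{n-2}^2,
$$

with $p_1,p_2$ at $\rho=0$, $\eta=-a,+a$. If $\vartheta$ is the angle between two points on $S^{n-2}$, their distance is given by

$$
\cosh d(x,y)=\cosh\rho_x\cosh\rho_y\cosh(\eta_x-\eta_y)-\sinh\rho_x\sinh\rho_y\cos\vartheta . \tag{8}
$$

The free Green's function is

$$
G(d)=\frac{\cosh d}{\omega_{n-1}}\int_d^\infty\frac{dr}{\cosh^2r\,\sinh^{n-1}r}
=\frac{1+O(\cosh^{-2}d)}{(n+1)\,\omega_{n-1}\cosh^nd}\quad(d\to\infty). \tag{9}
$$

Write $d_i=d(p_i,\cdot)$ and $G_i=G(d_i)$. Our reference domains are the spheroids $\Omega_t=\{\tau<t\}$, with boundary $\Sigma_t$, where

$$
\tau^2=\frac{\cosh d_1\cosh d_2}{\cosh^2a}=\cosh^2\!\rho\left(1+\frac{\sinh^2\eta}{\cosh^2a}\right). \tag{10}
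$$

We also define

$$
\xi=\frac{\gamma_na}{t^{n+1}},\qquad \kappa=\frac{2^n\omega_{n-2}}{\omega_{n-1}\,t^{n+1}},\qquad\text{so that}\quad \kappa a=\frac{n\,\xi}{n+1}.
$$

Throughout Sections 3 and 4 we fix a number $M\ge2$, assume $\xi\le M$, and let $t\to\infty$. All constants and all $o(1)$ terms are uniform in $a$ and in the position. The sign $\asymp$ means equality up to bounded factors.

Let $\sigma(x)$ be the point of $[-a,a]$ nearest to $\eta_x$. The distance from $x$ to the segment $p_1p_2$ is $\ln\tau+O(1)$. From (8),

$$
e^{d_{1,2}}\asymp\tau\,e^{a\pm\sigma},\qquad
e^{d(x,y)}\asymp\tau(x)\tau(y)\,e^{|\sigma(x)-\sigma(y)|}\quad\text{if }|\sigma(x)-\sigma(y)|\ge1 . \tag{11}
$$

Seen from any of its points $x$, the wall $\Sigma_t$ approaches a horosphere. To see this, note that $\cosh d_i(x)\ge t/2$, because $|d_1-d_2|\le2a$. The angle $\theta$ between the two sources, seen from $x$, obeys

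$$
\tanh d_1\tanh d_2\cos\theta=1-\frac{\cosh2a}{t^2\cosh^2a}\to1 .
$$

Choose half-space coordinates $(\mathbf x,z)$ with $x=(0,1)$ and $p_1$ vertically above $x$. Both sources then run off to $z=\infty$. On compact sets, with all derivatives,

$$
\tau/t\to1/z,\qquad G_i/G_i(x)\to z^n,\qquad\Omega_t\to\{z>1\}. \tag{12}
$$

We call this a *local limit*. It holds along any sequence of $t\to\infty$, $a$ and $x$. To prove that a quantity is uniformly $o(1)$, it therefore suffices to show that it vanishes in every subsequential local limit.

By (12), the *collar* of points of $\overline\Omega_t$ within unit distance of $\Sigma_t$ has uniformly bounded geometry. We write $\|\cdot\|_{k,\alpha}$ for the supremum of the $C^{k,\alpha}$ norms over unit balls, with $\alpha=1/2$. Comparing area with collar volume shows that the part of $\Sigma_t$ in any ball of radius $r$ has area at most $Ce^{(n-1)r}$.

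### 3.2 The Integral Equation

Let $w$ be a rotationally symmetric solution of $\mathcal Lw=0$ in $\Omega_t$, and put $h=w/G_1$. Since $G_1$ is a positive supersolution, $|h|\le\max_{\Sigma_t}|h|$. Near the wall $h$ solves $\square h+2\nabla\ln G_1\cdot\nabla h=0$, whose coefficients are uniformly smooth. Schauder estimates thus control $h$ there in terms of its boundary values. The next statement describes $h$ deeper inside.

**Lemma 1.** *Suppose $|h|+|\partial_\nu h|\le1$ on $\Sigma_t$, and define*

$$
q(\sigma)=\frac{\kappa}{n+1}\int_{-a}^{\sigma}\partial_\nu h\,d\eta , \tag{13}
$$

*with the integrand taken on $\Sigma_t$. For fixed $\ell\ge1$ and $\tau(x)=te^{-\ell}$,*

$$
|h(x)-q(\sigma(x))|\le Ce^{-(n+1)\ell}+o(1),
$$

*with $C$ independent of $\ell$. For $h=w/G_2$ the same holds with the integral running from $\sigma$ to $a$.*

*Proof.* Green's formula gives

$$
h(x)=\int_{\Sigma_t}\mathcal K\left[\partial_\nu h+h\,\partial_\nu\ln\frac{G_1(y)}{G(d(x,y))}\right]dS_y,\qquad
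\mathcal K=\frac{G(d(x,y))\,G_1(y)}{G_1(x)} .
$$

Since $|\nabla\ln\tau|\le1$, we have $d(x,y)\ge\ell$, so the bracket is bounded. Put $\Delta=\sigma(x)-\sigma(y)$. By (11), $\mathcal K\asymp e^{-n\ell+n\Delta-nd(x,y)}$. We split the wall into three parts.

First, by the area bound, the part $|\Delta|\le1$ contributes at most

$$
Ce^{-n\ell}\int_{\Sigma_t}e^{-nd(x,y)}dS_y\le Ce^{-(n+1)\ell}.
$$

Next consider $J=\{-a+t<\sigma(y)<\sigma(x)-t\}$. On $J$ we have $\cosh\rho_y\simeq t$, and (8) gives

$$
\cosh d(x,y)\simeq\tfrac12t\cosh\rho_x\,e^{\eta_x-\eta_y},\quad
\cosh d_1(y)\simeq\tfrac12te^{\eta_y+a},\quad
\cosh d_1(x)\simeq\tfrac12\cosh\rho_x\,e^{\eta_x+a}.
$$

Hence $\mathcal K\simeq2^nt^{-2n}/[(n+1)\omega_{n-1}]$. The area element, integrated over the angles, is $\simeq\omega_{n-2}t^{n-1}d\eta$. Thus $\mathcal K\,dS\simeq\kappa\,d\eta/(n+1)$, a measure of bounded total mass. Both logarithmic derivatives in the bracket tend to $-n$ and cancel. So $J$ contributes $q(\sigma(x))+o(1)$, since the end intervals omitted from (13) have weight $O(\kappa t)$.

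On the rest of the wall, (11) gives $\mathcal K\asymp t^{-2n}e^{n(\Delta-|\Delta|)}$. Each unit interval of $\sigma$, including the two end caps, lies in a ball of radius $\ln t+C$ and has area $O(t^{n-1})$. There are $O(t)$ such intervals with $\Delta>1$, and those with $\Delta<-1$ sum geometrically. The total is $O(t^{-n})$. ∎

The function $q$ is bounded, and it changes by $o(1)$ over bounded distances. In a local limit it therefore becomes a constant, and $h$ satisfies

$$
h_{zz}+\frac{n+2}{z}h_z+\nabla_{\mathbf x}^2h=0,\qquad |h-q|\le Cz^{-n-1}\qquad(z\ge1). \tag{14}
$$

On the limiting wall $z=1$ we have $\partial_\nu=-\partial_z$.

**Lemma 2.** *Let $h$ obey (14), with uniform local $C^{2,\alpha}$ bounds. If either $h$ or $\partial_\nu h-h$ is constant on $z=1$, then $h=q+Az^{-n-1}$ with $A$ constant.*

*Proof.* Choose $A$ to match the boundary constant, and put $Y=z^2(h-q-Az^{-n-1})$. Then $Y\to0$ uniformly as $z\to\infty$, and

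$$
z^2(Y_{zz}+\nabla^2_{\mathbf x}Y)+(n-2)zY_z-2(n-1)Y=0 .
$$

On the wall, either $Y=0$ or $\partial_\nu Y=-Y$. If $Y\not\equiv0$, a limit of horizontal translates attains a positive maximum or a negative minimum. The equation forbids this in the interior, and the boundary condition forbids it on the wall. ∎

### 3.3 Screening

Write $G_{\Omega_t}(p_i,\cdot)=G_i(1-h_i)$, so that $h_i=1$ on $\Sigma_t$. Define the screening factors

$$
f_i=\frac{P_i}{(n+1)G_i}=\frac{\partial_\nu h_i}{n+1}.
$$

By Lemma 2, every local limit is $h_i=q_i+(1-q_i)z^{-n-1}$. Hence $f_i=1-q_i+o(1)$, and all tangential derivatives of $f_i$ are $o(1)$. With (13), the first statement reads

$$
f_1=1-\kappa\int_{-a}^{\sigma}f_1\,d\eta+o(1).
$$

Since $\kappa a$ is bounded, Gronwall's inequality gives

$$
f_1=e^{-\kappa(a+\sigma)}+o(1),\qquad f_2=e^{-\kappa(a-\sigma)}+o(1). \tag{15}
$$

Both factors are bounded away from zero, and their product is asymptotically constant. Using (9) and (10), we obtain on $\Sigma_t$

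$$
\|F-F_0\|_{1,\alpha}=o(1),\qquad F_0(t,a)=\ln(t\cosh a)+\frac{\xi}{n+1}. \tag{16}
$$

The first term of $F_0$ is the leading result of [6]. The second is the accumulated screening.

## 4 Construction of the Trapped Surfaces

By (16), each spheroid nearly solves (7) for some energy. We now correct it to an exact solution. We keep the radius of its waist $\eta=0$ fixed and treat the energy as an unknown. This keeps the problem regular at the critical point. All functions in this section are rotationally symmetric, and $y_0$ denotes a point of the waist.

### 4.1 The Linearized Problem

Move $\Sigma_t$ outward by a normal displacement $\phi$. To first order, $G_{\Omega_t}(p_i,\cdot)$ changes by the solution of $\mathcal Lw_i=0$ with boundary value $P_i\phi$. Let $H$ be the sum of the principal curvatures. The second normal derivative of $G_{\Omega_t}(p_i,\cdot)$ on the wall is $HP_i$, so

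$$
\delta P_i=-\partial_\nu w_i-HP_i\phi .
$$

Extend $f_i$ into the collar as a constant along normals, and put $g_i=w_i/[(n+1)f_iG_i]$. Then $g_1=g_2=\phi$ on the wall, and the variation of $F$ is

$$
\mathcal D\phi=\frac1{2n}\sum_{i=1}^2\Big[\partial_\nu g_i+(H+\partial_\nu\ln G_i)\,\phi\Big]. \tag{17}
$$

In a local limit, $H+\partial_\nu\ln G_i\to(n-1)-n=-1$.

**Lemma 3.** *For large $t$, the map $(\phi,\mu)\mapsto(\mathcal D\phi-\mu,\ \phi(y_0))$ from $C^{2,\alpha}\times\mathbb R$ to $C^{1,\alpha}\times\mathbb R$ has a uniformly bounded inverse.*

*Proof.* Up to a compact operator, $n\mathcal D$ is the Dirichlet-to-Neumann map of $\mathcal L$, which is invertible. Our map therefore has Fredholm index zero, and it suffices to prove an a priori bound.

In the collar, $g_1$ and $g_2$ solve equations with the same principal part $\square$, and $|g_i|\le C\|\phi\|_\infty$. Their difference vanishes on the wall, while (17) is a Neumann condition for their sum. Apply the Dirichlet Schauder estimate to the difference and the Neumann estimate to the sum, and absorb lower order terms by interpolation. This gives

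$$
\|\phi\|_{2,\alpha}\le C\big(\|\mathcal D\phi\|_{1,\alpha}+\|\phi\|_\infty\big). \tag{18}
$$

Suppose the lemma fails. By (18), there is then a sequence with $t\to\infty$ along which

$$
\|\phi\|_\infty+|\mu|=1,\qquad\|\mathcal D\phi-\mu\|_{1,\alpha}\to0,\qquad\phi(y_0)\to0,
$$

and $\|\phi\|_{2,\alpha}$ stays bounded. Let $q_i$ be the function (13) for $w_i/G_i$, and set

$$
\tilde q_1=\frac{q_1e^{\kappa(a+\sigma)}}{n+1},\qquad \tilde q_2=\frac{q_2e^{\kappa(a-\sigma)}}{n+1}.
$$

In a local limit $f_i$ is constant, so $g_i$ obeys (14) with the constant $\tilde q_i$. The mean $g=(g_1+g_2)/2$ satisfies $\partial_\nu g-g=n\mu$ on the wall. By Lemma 2, $g$ depends only on $z$, so $\phi$ is constant in the limit. Solving for this constant, and then applying Lemma 2 to each $g_i$, we find that uniformly on $\Sigma_t$

$$
\phi=\mu+\frac{n+1}{2n}(\tilde q_1+\tilde q_2)+o(1),\qquad
\partial_\nu g_i=(n+1)(\phi-\tilde q_i)+o(1). \tag{19}
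$$

Now differentiate (13), using (15) and the second relation in (19):

$$
\frac{d\tilde q_1}{d\sigma}=\kappa(\phi-\tilde q_1)+\kappa\tilde q_1+o(\kappa)=\kappa\phi+o(\kappa),\qquad
\frac{d\tilde q_2}{d\sigma}=-\kappa\phi+o(\kappa).
$$

Since $\tilde q_1(-a)=\tilde q_2(a)=0$, the first relation in (19) becomes

$$
\phi=\mu+\frac{n+1}{2n}\,\kappa\int_{-a}^a\phi\,d\eta+o(1).
$$

So $\phi$ is constant over the whole wall, up to $o(1)$. Because $\phi(y_0)\to0$, we get $\|\phi\|_\infty\to0$ and then $\mu\to0$. This is a contradiction. ∎

### 4.2 Exact Solutions

**Proposition.** *There is a number $t_M$ and a smooth family of domains $\Omega(t,a)$, defined for $t\ge t_M$ and $\xi\le M$, on whose boundaries $F$ equals a constant $\mu(t,a)$. The boundary of $\Omega(t,a)$ is a normal graph over $\Sigma_t$ with $\|\phi\|_{2,\alpha}=o(1)$. With $s=\ln t$,*

$$
\mu=F_0+o(1),\quad \partial_s\mu=1-\xi+o(1),\quad \partial_s^2\mu=(n+1)\xi+o(1),\quad\partial_a\mu=\tanh a+o(1). \tag{20}
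$$

*Proof.* Fix a base point $(t_0,a_0)$. Regard $F(\phi,a)$ as a function of the graph $\phi$ over $\Sigma_{t_0}$ and of the source positions. We first show that its derivatives are bounded independently of the base point.

Suppose $\mathcal Lw=G_ij$ in $\Omega_{t_0}$, with $j$ supported in the collar. Then

$$
\|w/G_i\|_{2,\alpha;\,\rm collar}\le C\big(\|j\|_{0,\alpha}+\|w/G_i\|_{2,\alpha;\,\Sigma_{t_0}}\big). \tag{21}
$$

To see this, let $r$ be the distance to the wall. For a large fixed $\lambda$, the function $G_i(1-e^{-\lambda\min(r,1)})$ is a supersolution, and $\mathcal L$ applied to it is at most $-cG_i$ in the collar. The maximum principle then bounds $w/G_i$, and Schauder estimates give (21).

Pull the deformed domain back to $\Omega_{t_0}$ by shifting $r$ by $\phi$ times a cutoff function. This changes $\mathcal L$ only in the collar. The new coefficients are uniformly smooth functions of $\phi,\nabla\phi,\nabla^2\phi$. Write the Dirichlet Green's function as the free one minus a solution $w$. The boundary data of $w$, divided by the base point $G_i$, are uniformly smooth in $(\phi,a)$.

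By (21) and a Neumann series, $P_i$ divided by the base point $G_i$ is a smooth map into $C^{1,\alpha}$ on a ball of fixed radius in $C^{2,\alpha}\times\mathbb R$. Each of its derivatives is uniformly bounded. By (15) it is bounded below on a possibly smaller fixed ball. The derivatives of $F$ are therefore uniformly bounded there too.

Now consider the equations

$$
F(\phi,a)=\mu,\qquad\phi(y_0)=\epsilon .
$$

At $(\phi,\mu,a,\epsilon)=(0,F_0,a_0,0)$ their residual is $o(1)$ by (16), and Lemma 3 inverts their derivative in $(\phi,\mu)$. The implicit function theorem gives a solution for $|a-a_0|$ and $|\epsilon|$ below a fixed size. It is unique in a ball of fixed radius and has uniformly bounded derivatives in $(\epsilon,a)$. At $a=a_0$, $\epsilon=0$ it satisfies $\|\phi\|_{2,\alpha}=o(1)$ and $\mu=F_0+o(1)$. This solution defines $\Omega(t_0,a_0)$.

For $(t,a)$ near the base point, $\Sigma_t$ is a smoothly small graph over $\Sigma_{t_0}$. By uniqueness, $\Omega(t,a)$ is the member of the local family whose waist has $\cosh\rho=t$. Hence the whole family is smooth, and the derivatives of $\mu$ in $(s,a)$ are uniformly bounded. So are those of $F_0$. Since $\mu-F_0=o(1)$, interpolation shows that its derivatives are also $o(1)$, which is (20). To leave room for interpolation at the edge $\xi=M$, we carry out the construction with $2M$ in place of $M$. ∎

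## 5 The Critical Impact Parameter and the Entropy

### 5.1 Thin Surfaces

The family $\Omega(t,a)$ stops at $\xi=M$, so thinner surfaces need a separate argument. The constants in this subsection depend only on $n$.

**Lemma 4.** *Consider any trapped surface with $a\ge2$, and let $R$ be the maximum of $\rho$ on $\overline\Omega$. Then*

$$
\zeta\ge c\,a\,e^a\cosh^{-n}R . \tag{22}
$$

*Proof.* The tube $\rho\le R$ is convex. Given $x\in\Omega$, take the totally geodesic hyperplane tangent to the tube radially above $x$, and let $\bar x$ be the mirror image of $x$. The method of images gives

$$
G_\Omega(p_i,x)\le G(d_i(x))-G(d_i(\bar x))\le2(R-\rho_x)\,|G'(d_i(x))| . \tag{23}
$$

We have used that $G$ is convex, which follows from $G''=nG-(n-1)\coth d\;G'$. Note also that $|G'(d)|\le C\sinh^{-n}d$.

Next we build a barrier along the tube. Put $W=\sinh^{n-2}\!\rho\,\cosh^{1-2n}\!\rho$. Let $Q$ be the regular solution of $(WQ')'=W/\cosh^2\!\rho$ with $Q(0)=0$. Its behavior at the two ends shows that

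$$
Q\asymp\sinh^2\!\rho\,\cosh^{n-1}\!\rho,\qquad Q'/Q\asymp\coth\rho .
$$

Set $\chi=1-Q/Q(R)$ and $k=\sqrt{n^2+1/Q(R)}$. Then $\chi\ge c\min(1,R-\rho)$, and

$$
\mathcal L\left(\frac{e^{\pm k\eta}\chi}{\cosh^n\rho}\right)
=\frac{e^{\pm k\eta}}{\cosh^n\rho}\left[\frac{(W\chi')'}{W}+\frac{(k^2-n^2)\chi}{\cosh^2\rho}\right]
=\frac{e^{\pm k\eta}(\chi-1)}{Q(R)\cosh^{n+2}\rho}\le0 .
$$

Let $\eta_i=\mp a$ be the source positions. On the slices $|\eta-\eta_i|=1$, the bounds (23) and $G_\Omega\le G$ give $G_\Omega(p_i,\cdot)\le C\chi\cosh^{-n}\rho$. By the maximum principle,

$$
G_\Omega(p_i,\cdot)\le Ce^{-k(|\eta-\eta_i|-1)}\chi\cosh^{-n}\rho\qquad\text{for }|\eta-\eta_i|\ge1 .
$$

Take the normal derivative at a boundary point with $\rho=R$. Use this last bound if $|\eta-\eta_i|>1$, and (23) otherwise. In both cases

$$
P_i\le C\sinh^{-n}\!R\;e^{-k(|\eta-\eta_i|-1)} .
$$

Since $|\eta-\eta_1|+|\eta-\eta_2|\ge2a$, eq. (7) now implies

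$$
\zeta\ge c\sinh R\;e^{k(a-1)/n}\ge c'\sinh R\;(k-n)\,a\,e^a .
$$

Finally, $k-n=1/[(k+n)Q(R)]\ge c/(\sinh R\cosh^nR)$, which gives (22). ∎

### 5.2 Where the Surface Disappears

For given $a$, the family is defined for $t\ge t_1(a)$. When $a$ is large, $t_1=(\gamma_na/M)^{1/(n+1)}$. By (20), the function $\mu(\cdot,a)$ then has exactly one critical point $t_c(a)$. It is a nondegenerate minimum, located at $\xi=1+o(1)$. Call the minimum value $\ln\zeta_c(a)$. As $a\to\infty$,

$$
\zeta_c(a)=(1+o(1))\,(e\gamma_na)^{1/(n+1)}\cosh a,\qquad\frac{d\ln\zeta_c}{da}=1+o(1). \tag{24}
$$

For large $\zeta$ the equation $\zeta_c(a_c)=\zeta$ therefore has a unique large root, and we define $\beta_c=\sinh a_c$. Since $a_c\simeq\ln\zeta$, eq. (24) gives (3).

If $a\le a_c$, the equation $\mu(t,a)=\ln\zeta$ has a largest root $t_+$. For large $a$ this follows from (24). For bounded $a$ it follows because $\mu(t_1,a)$ is bounded, while $\mu\to\infty$ with $t$. By (7), $\Omega(t_+,a)$ defines a trapped surface.

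Now let $\Omega'$ be an arbitrary solution of (2). For very large $t$ its closure lies inside $\Omega(t,a)$. Decrease $t$ continuously. By the comparison rule, the two boundaries cannot touch while $\mu(t,a)>\ln\zeta$. There are three consequences.

*If $a\le a_c$*, we can decrease $t$ down to $t_+$. Hence $\Omega'\subset\Omega(t_+,a)$, and this domain is the outermost one.

*If $a>a_c$*, we can go all the way down to $t_1$. Then $\Omega'\subset\Omega(t_1,a)\subset\{\cosh\rho<2t_1\}$, and Lemma 4 gives

$$
\zeta\ge c\,M^{n/(n+1)}a^{1/(n+1)}e^a ,
$$

with $c$ independent of $M$. We now fix $M$, depending only on $n$, so large that this exceeds $2\zeta_c(a)$ for all large $a$. This contradicts $\zeta\le\zeta_c(a)$. So no trapped surface exists.

*If $a=a_c$*, we reach $t_c$, where $\mu=\ln\zeta$. If the boundaries touch there, the equality case of the comparison rule gives $\Omega'=\Omega(t_c,a_c)$. If they do not, we can continue down to $t_1$ and reach the same contradiction as before. So the critical surface is unique.

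### 5.3 Entropy

Use the embedding coordinates $Y_1=\cosh\rho\sinh\eta$ and $|Y_\perp|=\sinh\rho$, in which the volume element is $d^nY/\sqrt{1+|Y|^2}$. The spheroid $\Omega_t$ is the region $Y_1^2/\cosh^2a+|Y_\perp|^2<t^2-1$. Rescaling $Y_1$ gives

$$
|\Omega_t|=\cosh a\int_{S^{n-1}}d\Omega\int_0^{\sqrt{t^2-1}}\frac{r^{n-1}dr}{\sqrt{1+r^2(1+\beta^2\cos^2\theta)}}
=(1+o(1))\frac{I_n(\beta)}{n-1}\,t^{n-1}, \tag{25}
$$

uniformly in $a$. The same asymptotic formula holds for $V=|\Omega(t,a)|$, because this domain lies between spheroids with parameters $te^{\pm o(1)}$.

As $\zeta\to\infty$, we have $t_+\to\infty$ uniformly in $a\le a_c$, since the condition $\xi\le M$ bounds $\mu$ in terms of $t$. At the largest root $\partial_s\mu\ge0$, so $\xi\le1+o(1)$. Eqs. (20) and (24) then give

$$
t_+\simeq\frac{\zeta\,e^{-\xi/(n+1)}}{\cosh a},\qquad
\xi e^{1-\xi}\simeq\frac{a\cosh^{n+1}a}{a_c\cosh^{n+1}a_c}=\Big(\frac\beta{\beta_c}\Big)^{n+1}+o(1).
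$$

For the last step, the two expressions have ratio tending to 1 when $a_c-a\le\sqrt{a_c}$, and both tend to zero otherwise. The inverse of $\xi e^{1-\xi}$ is uniformly continuous on $[0,1]$, so substitution in (25) proves (4). At the critical point $t_c^{n+1}\simeq\gamma_na_c$ and $I_n\simeq2\omega_{n-2}a_c$, which proves (5).

It remains to examine the neighborhood of $\beta_c$. The derivatives of $V$ in $(s,a)$ are bounded by a constant times the area of the wall, and hence by $CV$. Interpolation in (25) gives $\partial_s\ln V=n-1+o(1)$. By (20), the curve $\mu(t,a)=\ln\zeta$ near the critical point $s_c=\ln t_c$ is

$$
a_c-a=\Big(\frac{n+1}2+o(1)\Big)(s-s_c)^2+O(|s-s_c|^3).
$$

Each $a$ slightly below $a_c$ thus gives two solutions, with $s-s_c\approx\pm\sqrt{2(a_c-a)/(n+1)}$. Since $d\ln\beta/da=\coth a\to1$, we obtain (6). This completes the proof of the theorem. ∎

## 6 How Good Is a Power Law?

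In AdS$_5$, eq. (4) reads

$$
S\simeq\frac{\pi L^3}{G_5}\,\zeta^2\,\frac{\sinh^{-1}\beta}{\beta\sqrt{1+\beta^2}}\;e^{-\xi/2},\qquad \xi e^{1-\xi}=(\beta/\beta_c)^4 .
$$

Without the last factor this is the leading formula of [6]. That formula is therefore asymptotically exact whenever $b/b_c\to0$, and too large by a factor $\sqrt e$ at $b_c$. The infinite slope expected in [6] follows from (6), with $B\to\sqrt2$.

We can also evaluate (1) at the three highest energies tabulated in [2], where $z_0=L$:

| $G_5E/L^2$ | 15 | 50 | 100 |
|---|---|---|---|
| $b_c/L$, numerical values from [2] | 2.94 | 4.28 | 5.30 |
| $b_c/L$, eq. (1) | 3.09 | 4.27 | 5.20 |

No parameter has been fitted. Since $\ln\zeta<2$ here and we have not bounded the size of the corrections, the closeness of the agreement may be partly accidental. The last two numerical entries give a local exponent of $0.31$, already below $1/3$. The factor $(\ln\zeta)^{-1/4}$ varies so slowly that fits over such a range could hardly have detected it. Asymptotically, however, $b_c/E^{1/3}$ tends to zero.

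## 7 Conclusions

We have solved the trapped surface problem for non-central collisions of point shock waves in AdS$_D$ at high energy. The critical impact parameter grows as $E^{1/(D-2)}(\ln E)^{-1/(D-1)}$, with the coefficient given in (3). This replaces the pure power laws proposed in [2,6,7]. The surface disappears by merging with an inner one. Its entropy just before it does so grows only as a power of $\ln E$, although it grows as a power of $E$ in central collisions.

Our results are asymptotic, and we have not estimated the energy above which the theorem applies. They concern surfaces lying on the incoming fronts, as in [1,2,6,7]. In flat space a later slice contains trapped surfaces at larger impact parameter [12], so $b_c$ should be read as a lower bound on the range of black hole formation. It would be interesting to learn whether the logarithm survives on such a slice.

## References

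[1] S. S. Gubser, S. S. Pufu and A. Yarom, Phys. Rev. D **78**, 066014 (2008), arXiv:0805.1551.

[2] S. Lin and E. Shuryak, "Grazing collisions of gravitational shock waves and entropy production in heavy ion collision," arXiv:0902.1508.

[3] D. M. Eardley and S. B. Giddings, Phys. Rev. D **66**, 044011 (2002), arXiv:gr-qc/0201034.

[4] H. Yoshino and Y. Nambu, Phys. Rev. D **67**, 024009 (2003), arXiv:gr-qc/0209003.

[5] K. Kang and H. Nastase, Phys. Rev. D **72**, 106003 (2005), arXiv:hep-th/0410173.

[6] S. S. Gubser, S. S. Pufu and A. Yarom, "Off-center collisions in AdS$_5$ with applications to multiplicity estimates in heavy-ion collisions," arXiv:0902.4062.

[7] Á. Dueñas-Vidal and M. A. Vázquez-Mozo, "Colliding AdS gravitational shock waves in various dimensions and holography," arXiv:1004.2609.

[8] S. Lin and E. Shuryak, "On the critical condition in gravitational shock wave collision and heavy ion collisions," arXiv:1011.1918.

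[9] A. Beurling, "On free-boundary problems for the Laplace equation," Seminars on Analytic Functions, vol. 1, Institute for Advanced Study (1957).

[10] A. Henrot and M. Onodera, "Hyperbolic solutions to Bernoulli's free boundary problem," arXiv:1909.06606.

[11] D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, Springer, Chapters 3 and 6.

[12] H. Yoshino and V. S. Rychkov, "Improved analysis of black hole formation in high-energy particle collisions," arXiv:hep-th/0503171.
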